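# The Alon–Tarsi conjecture in orders 2p and 2p+1

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every prime $p\ge5$, the number of even minus the number of odd Latin squares of order $2p$ is congruent to $\frac{20}{3}p^6B_{p-3}$ modulo $p^7$. Hence the Alon–Tarsi conjecture holds in order $2p$ whenever $p$ is not a Wolstenholme prime. We also prove Zappa's extension of the conjecture in every order $2p+1$.

## 1. Introduction

The sign of a Latin square is the product of the signs of its rows and columns. Let $E_n$ and $O_n$ count the even and odd squares of order $n$. Alon and Tarsi [1] conjectured that $E_n\ne O_n$ for even $n$. This implies Rota's basis conjecture in dimension $n$ in characteristic zero [9, 12].

Let $AT(n)$ be the signed number of squares with one given symbol on the whole diagonal, divided by $(n-1)!$. For even $n$ we have $E_n-O_n=n!\,(n-1)!\,AT(n)$. Zappa [15] conjectured that $AT(n)\neq0$ for all $n$.

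**Previous results.** For odd primes $p$, Drisko settled the orders $p+1$ and $p$ [4, 5], and Glynn settled $p-1$ [8]. The orders $2^rp$ were announced in [5], but that deduction uses a doubling step from [15] whose proof is invalid (see [8, 14]). So order $2p$ remained open.

Juenemann [11] recently settled further orders, including 26, 94 and 118. Ercan [6] reports that known counts cover the even orders up to 120. He also reports that a congruence of Berndsen covers order $p+2$ for odd primes $p<2^{20}$ other than 234781. I know these results only through [6, 7].

**New results.** Let $B_j$ be the Bernoulli numbers.

**Theorem A.** For every prime $p\ge5$,
$$E_{2p}-O_{2p}\equiv \tfrac{20}{3}\,p^6B_{p-3}\pmod{p^7}.$$

**Theorem B.** For every prime $p\geq5$, $\;AT(2p+1)\equiv4p^2\pmod{p^3}$.

A prime dividing the numerator of $B_{p-3}$ is a *Wolstenholme prime*. The only ones below $10^{11}$ are 16843 and 2124679 [2]. The orders 4, 5, 6, 7 and 10 are covered by [5, 8], so we obtain:

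**Corollary.** Zappa's conjecture holds in order $2p+1$ for every prime $p$. If $p$ is not a Wolstenholme prime, then the Alon–Tarsi conjecture holds in order $2p$, and Rota's basis conjecture holds in dimension $2p$ in characteristic zero.

This includes $122=2\cdot61$, the first even order beyond the range above. By the recent preprint [16], there are infinitely many non-Wolstenholme primes. Our proofs do not use [16]. Order $2p$ remains undecided at Wolstenholme primes.

Although the proofs need $p\ge5$, both congruences agree at $p=3$ with the known values $E_6-O_6=199065600$ and $AT(7)=368640$.

**Method.** Chebikin, Ehrenborg, Pylyavskyy and Readdy [3] find descent statistics in sizes $p$ and $2p$ by replacing $(\sum w_i)^p$ with $\sum w_i^p$ in a generating function. We use the same replacement to higher precision, in its Artin–Hasse form $\exp(\sum x_{ij}+\sum x_{ij}^p/p)$. Pairing this series with $\det^{2p}$ gives a sum that can be evaluated exactly, and one of its terms is the Alon–Tarsi difference. We evaluate the other terms using a $p$-group action, in the spirit of [4], and circuit partitions of digraphs.

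Throughout, $p\ge5$ is prime and congruences are in $\mathbb Z_{(p)}$. We use two elementary facts.

- **(F1)** If $g$ is a polynomial of degree less than $r$ in the indicator variables of $I\subseteq[r]$, then $\sum_I(-1)^{|I|}g(I)=0$.
- **(F2)** A subset of $\mathbb F_p^d$ defined by conditions on $r\le d$ linear forms has size divisible by $p^{d-r}$.

Put $H_m=\sum_{j=1}^m1/j$ and $Z=\sum_{m=1}^{p-1}H_{m-1}/m^2$. Faulhaber's formula for $\sum_{j<m}j^{p-2}$ gives $Z\equiv B_{p-3}\pmod p$.

## 2. Determinant powers and circuits

Let $X=(x_{ij})$ be a generic $n\times n$ matrix and $J$ the all-ones matrix. For a nonnegative integer matrix $L$, put
$$\lambda_s(L)=\prod_{i,j} L_{ij}!\cdot[x^L](\det X)^s .$$
This vanishes unless $L$ is *$s$-regular*, meaning that all row and column sums equal $s$.

The row, column and symbol signs of a Latin square have product $(-1)^{\binom n2}$ [10]. Hence, as in [8],
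$$E_n-O_n=(-1)^{\binom n2}\lambda_n(J),\qquad (n-1)!\,AT(n)=(-1)^{\binom n2}\lambda_{n-1}(J-I).\tag{1}$$

Write $\lambda=\lambda_{2p}$, and let $\varphi$ be the linear functional $x^L\mapsto\lambda(L)$. Thus $\varphi(f)=f(\partial)\det^{2p}|_{X=0}$, and the chain rule gives
$$\varphi(f(gX))=(\det g)^{2p}\varphi(f).\tag{2}$$
The function $\lambda$ is invariant under transposition and under row and column permutations.

View $L$ as a digraph with $L_{ij}$ labelled edges from $i$ to $j$. A *state* is a choice, at each vertex, of a bijection from incoming to outgoing edges. It partitions the edges into circuits. Let $c_j(L)$ count the states with $j$ circuits. Expanding $\det(I-X)^s=\exp(-s\sum_k\operatorname{tr}X^k/k)$ gives
$$\sum_j(-s)^jc_j(L)=\begin{cases}(-1)^{ns}\lambda_s(L)&\text{if $L$ is $s$-regular},\\0&\text{if some out-degree exceeds }s.\end{cases}\tag{3}$$

The BEST theorem [13, §5.6] states that a connected balanced digraph with out-degrees $d_v\geq 1$ has $c_1=t\prod_v(d_v-1)!$. Here $t$ counts the spanning arborescences with a given root.

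**Lemma 1.** If $L$ is $2p$-regular of size $n\ge5$, then
$$\lambda(L)\equiv-4p^3c_3+12p^4c_4\pmod{p^5},\qquad \lambda(L)\equiv-4p^2c_2\pmod{p^4}.$$

*Proof.* BEST gives $p^n\mid c_1$. By (3) with $s=p$ and $s=2p$, modulo $p^5$,
$$0\equiv p^2c_2-p^3c_3+p^4c_4,\qquad \lambda\equiv4p^2c_2-8p^3c_3+16p^4c_4 .$$
Eliminate $c_2$ or $c_3$. ∎

Divisibility of such coefficients by $p^3$ is known; see [7, Theorem C], where it is credited to Juenemann.

A *voltage graph* is a digraph whose edges carry labels in $\mathbb F_p$. Its *cover* has an edge $(v,i)\to(v',i+s)$ for each $i\in\mathbb F_p$ and each edge $v\to v'$ of voltage $s$. Translation-invariant states of the cover correspond to states of the voltage graph. A circuit lifts to one circuit if its total voltage is nonzero, and to $p$ circuits otherwise.

Let $\gamma_j$ count the states with $j$ circuits, all of nonzero voltage. For $j<p$, the cover therefore has exactly $\gamma_j$ invariant states with $j$ circuits.

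## 3. Proof of Theorem B

Take $L=J-I$ on the vertex set $\{\infty\}\cup(\{1,2\}\times\mathbb F_p)$. The group $Q=\mathbb F_p^2$ translates the two copies of $\mathbb F_p$ independently.

The stabilizer of a state with at most four circuits preserves each circuit and acts on it by rotations. An edge between the two copies has trivial stabilizer, so the stabilizer of the state is cyclic. Consequently $p\mid c_4$ and
$$c_3\equiv\sum_{|K|=p}\operatorname{fix}(K)\pmod{p^2},$$
where $\operatorname{fix}(K)$ counts the $K$-invariant states with three circuits.

Two of the subgroups $K$ fix $p+1$ vertices. At each of these vertices, an invariant state matches an incoming edge orbit to an outgoing one by an arbitrary shift. With the other choices fixed, having three circuits is a condition on at most three linear forms in these shifts. By (F2), $p^2\mid\operatorname{fix}(K)$.

The other $p-1$ subgroups are equivalent by rescaling, so take $K$ diagonal. The quotient graph has:

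- loops with all nonzero voltages at each of the vertices 1 and 2;
- sets $B$ of edges $1\to2$ and $C$ of edges $2\to1$, each with all $p$ voltages;
- one edge in each direction between $\infty$ and each of 1 and 2.

An invariant state is a state of the quotient together with an arbitrary voltage on each of the two passages through $\infty$.

*Both passages lie on one circuit.* There are $p(p-1)$ choices for their voltages. Permute $B$ by $s\mapsto s+1$ and $C$ by $s\mapsto s-1$. This preserves the voltages of the other two circuits. A state fixed by this permutation has $B\cup C$ as a circuit, and that circuit has voltage zero. So no counted state is fixed, and this case contributes $0$ modulo $p^2$.

*The passages lie on different circuits.* There are $(p-1)^2$ choices for their voltages. The third circuit uses $k$ edges of each of $B$ and $C$.

If $k\in\{0,p\}$, the third circuit must contain a loop. Then $S_p\times S_p$ acts freely on the counted states by permuting $B$ and $C$, and the contribution is $0$ modulo $p^2$.

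If $0<k<p$, translating $B$ equidistributes the voltage of the third circuit. Ignoring voltages, the number of states is
$$(2p-2k+1)\cdot\frac{p!^2}{k}\cdot\Big(\frac{(2p-1)!}{p!}\Big)^2.$$
The first factor counts the ways to divide the length $2(p-k)$ between the two loopless alternating paths through $\infty$. The second counts edge labellings, and the third counts insertions of the loops. Hence
$$\operatorname{fix}(K)\equiv\frac{(p-1)^3(2p-1)!^2}{p}\sum_{k=1}^{p-1}\frac{2p-2k+1}{k}\equiv-2p\pmod{p^2}.$$

Thus $c_3\equiv2p\pmod{p^2}$, and Lemma 1 gives $\lambda(J-I)\equiv-8p^4\pmod{p^5}$. Since $(2p)!\equiv2p^2\pmod{p^3}$ and $\binom{2p+1}2$ is odd, (1) proves Theorem B. ∎

## 4. Symmetry in order 2p

Index rows and columns by $\{1,2\}\times\mathbb F_p$. There are two *bands* of rows and two of columns, which meet in four *blocks*. The group $P=\mathbb F_p^4$ translates the four bands independently. A *scaling* multiplies the indices in the four bands by four nonzero constants. Write $K_L$ for the stabilizer of $L$ in $P$. It acts on the edges of $L$, preserving the labels of parallel edges.

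A *free line* is a subgroup of $P$ generated by an element with four nonzero coordinates. Scalings permute the $(p-1)^3$ free lines transitively. Let $\Delta$ be the line generated by $(1,1,1,1)$.

Call a $\Delta$-invariant matrix *circulant*. We identify it with the two-vertex voltage graph $(A,B,C,D)$ that it covers. The four multisets list the voltages of the edges $1\to1$, $1\to2$, $2\to1$ and $2\to2$. The group $P/\Delta$ translates voltages. Any prescribed translations of three blocks are realized by exactly one of its elements.

**Lemma 2.** If $L$ is circulant and $2p$-regular, then
$$\lambda(L)/p^3\equiv-4\gamma_3(L)\equiv-\tfrac43\sum_Y\gamma_2(Y)\gamma_1(\bar Y)\pmod p .$$
Here $Y$ runs over the $p$-regular edge subsets of the voltage graph, and $\bar Y$ is the complement.

*Proof.* The first congruence follows from Lemma 1. For the second, work in the cover. The Leibniz rule and (3) give, with sums over $p$-regular $Y$,
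$$\lambda(L)=\sum\lambda_p(Y)\lambda_p(\bar Y)\equiv p^2\sum c_1(Y)c_1(\bar Y)-2p^3\sum c_2(Y)c_1(\bar Y)\pmod{p^4}.$$

The sum of $c_1(Y)c_1(\bar Y)$ over *all* edge subsets is $2c_2(L)$. By BEST, a term with $Y$ not $p$-regular is divisible by $p$. It is divisible by $p^p$ if $Y$ is also $\Delta$-invariant. So these terms sum to $0$ modulo $p^2$.

The first term on the right is therefore $2p^2c_2(L)\equiv-\lambda(L)/2\pmod{p^4}$. Solve for $\lambda(L)$, and count $\Delta$-fixed points in the second sum. ∎

**Lemma 3.** If $K\le K_L$ contains no free line, then $p^3|K|$ divides $\lambda(L)$.

*Proof.* We may assume that $L$ is $2p$-regular. Induct on $|K|$; the trivial group is covered by Lemma 1.

First suppose that $K$ moves a column band $\mathcal C$, and that a column of $\mathcal C$ has total at least 3 in the $K$-fixed rows. Those rows are constant on $\mathcal C$. So
$$x^L=y\prod_{j\in\mathcal C}x_{i_1j}x_{i_2j}x_{i_3j}$$
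for a $K$-invariant monomial $y$ and fixed rows $i_1,i_2,i_3$, not all equal. Consider
$$y\prod_{j\in\mathcal C}\Big(\sum_{i\in\{i_1,i_2,i_3\}}t_ix_{ij}\Big)^3 .$$
After a row operation, each monomial of this polynomial has degree at least $3p$ in one row. By (2), $\varphi$ annihilates it.

Its coefficient of $(t_{i_1}t_{i_2}t_{i_3})^p$ is a $K$-invariant integer polynomial. The only $K$-fixed monomial there is $x^L$, with coefficient $3^p$ or $6^p$. By induction, every other orbit of monomials contributes a multiple of $p^3|K|$. This proves the claim in this case. The transposed argument also applies.

A vector space over $\mathbb F_p$ is not a union of four proper subspaces, so $K$ fixes some band pointwise. The argument above applies if no row band is moved. It also applies if both column bands are moved, since the two totals in a fixed row band add up to $2p$.

By symmetry, one case remains. In it, $K$ moves just the second row band and the second column band, and the column sums $M$ of the upper right block satisfy $M\le2$.

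If $|K|=p^2$, the lower right block is constant. Then $p\mid M$, so $M=0$ and $L$ is block diagonal. Lemma 1 shows that $p^6$ divides $\lambda(L)=\lambda(L_{11})\lambda(L_{22})$.

If $|K|=p$, rescale so that $K$ acts by digraph automorphisms. An invariant state with three circuits consists of a state of $L_{11}$ with one or two circuits and an independently chosen invariant state on the other edges. The digraph $L_{11}$ has at least $p-2\ge3$ vertices of out-degree $2p$. Thus $p^3\mid c_1(L_{11})$, and (3) with $s=p$ gives $p\mid c_2(L_{11})$. Hence $p\mid c_3(L)$ and $p^4\mid\lambda(L)$. ∎

The three-row argument also applies to the $p\times p$ matrix $2J$ with its columns rotated. It gives $p^4\mid\lambda(2J)$.

Apply Lemma 3 to the subgroup of $K_L$ fixing the first row band. It shows that $p^2|K_L|$ always divides $\lambda(L)$. Define
$$\mu(L)=\frac{\lambda(L)}{p^2|K_L|}\bmod p .$$
The sum of $\lambda$ over the $P$-orbit of $L$ is then $p^6\mu(L)$ modulo $p^7$.

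## 5. The Frobenius identity

Write $\exp(x+x^p/p)=\sum F_mx^m$. For $m<p^2$, these are coefficients of the Artin–Hasse exponential, so they are $p$-integral. Put $F_L=\prod F_{L_{ij}}$, and note that $F_J=1$.

**Proposition 4.** Summing over all $2p$-regular matrices of size $2p$,
$$\sum_LF_L\lambda(L)\equiv\tfrac43p^6Z\pmod{p^7}.$$

*Proof.* Let $\Phi_n$ be the same sum over $2p$-regular matrices of size $n$. By Taylor's formula,
$$\Phi_n=\exp\Big(\sum\partial_{ij}^p/p\Big)\det(J+X)^{2p}\Big|_{X=0}.$$
Put $\rho=(p-1)!$ and $z=\frac12\binom{2p}p$. Then $\Phi_n$ is a weighted sum of the coefficients $[x^{pG}]\det(J+X)^{2p}$. Here $G$ runs over bipartite multigraphs of maximum degree at most 2. A single edge has weight $\rho$, and a double edge has weight $z\rho^2$.

We have $\det(J+X)=\det X+\operatorname{cof}X$, where $\operatorname{cof}X$ is the sum of all cofactors. So a contributing $G$ has at least $2n-2$ edges. It therefore has at most two path components, counting isolated vertices. We compute $\sum\Phi_nt^n/n!^2$ by components, writing $\tau=\rho^2t$.

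- **Cycles.** Their rows have full degree, so they factor off through their determinants. A cycle with $m\ge2$ rows has coefficient $(-1)^{m-1}2z$ and $m!^2/(2m)$ labellings. Together with double edges, cycles give the factor $(1+\tau)^z$.

- **One path.** It has $m$ rows, $m$ columns and $m!^2$ labellings. Its perfect matching must be taken $p$ times from $\det$, and its other edges $p$ times from $\operatorname{cof}$. The coefficient is $(-1)^{m-1}2z$. This gives $2z\rho t/(1+\tau)$.

- **Two paths, each with equally many rows and columns.** All factors come from $\operatorname{cof}X_1\det X_2+\det X_1\operatorname{cof}X_2$, and each summand is used $p$ times. This gives $z\rho^2t^2/(1+\tau)^2$.

- **Two paths, one with an extra row and one with an extra column.** Now $\operatorname{cof}$ is, up to sign, the product of the two determinants bordered by ones. A path with $2m>0$ edges has coefficient $(-1)^m2z$ and $m!(m+1)!/2$ labellings. Including isolated vertices, this gives $t(1-z\tau/(1+\tau))^2$.

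Thus $\sum\Phi_nt^n/n!^2=(1+\tau)^zR$, where
$$R=1+\frac{2z\rho t}{1+\tau}+\frac{z\rho^2t^2}{(1+\tau)^2}+t\Big(1-\frac{z\tau}{1+\tau}\Big)^2 .$$

Glaisher's congruence (see [2]) states that $\eta=z-1\equiv-\frac23p^3B_{p-3}\pmod{p^4}$. At $z=1$ we have $(1+\tau)R=1+(1+\rho)^2t$. So modulo $p^3$ the series equals $(1+\tau)^\eta(1+(1+\rho)^2t)$. Its coefficient of $t^{2p}$ is $-\eta/(2p)$ modulo $p^3$. Multiplying by $(2p)!^2\equiv4p^4\pmod{p^5}$ proves the claim. ∎

Call $L$ *middle* if $K_L$ contains a free line and all four blocks are $p$-regular.

**Lemma 5.** We have
$$\lambda(J)/p^6\equiv\tfrac43Z-\sum F_L\mu(L)\pmod p,$$
where the sum is over the $P$-orbits of middle matrices $L\ne J$.

*Proof.* We show that the non-middle orbits contribute nothing to Proposition 4. If $K_L$ contains no free line, then $\mu(L)=0$ by Lemma 3. Otherwise, after scaling, $L$ is circulant with $|A|=|D|=k$ and $|B|=|C|=2p-k$.

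If $k\in\{0,2p\}$, then $\lambda(L)$ factors over two blocks. It is divisible by $p^6$, and by $p^8$ when $K_L=P$. Thus $\mu(L)=0$.

By symmetry it remains to treat $0<k<p$. Here $K_L=\Delta$ and $\mu=-4\gamma_3$. Encode multisets of voltages by monomials in variables $z_s$. Let $\nu=\sum_sz_s$, and let $\theta_d$ be the degree $d$ part of $\exp(\nu+\sum_s z_s^p/p)$. Since $F_m^p\equiv F_m$, the weights $F_L$ are, modulo $p$, the coefficients of
$$\theta_k\otimes\theta_{2p-k}\otimes\theta_{2p-k}\otimes\theta_k .$$

Here $\theta_k=\nu^k/k!$, and $\nu^{p-k}$ divides $\theta_{2p-k}$. The quotient is translation invariant, and it is $p$-integral by Gauss's lemma. We obtain the sum over orbits by replacing one factor $\nu$ with $z_0$ in each of three blocks.

There remain $2p-3>3$ factors $\nu$. Each is an edge whose voltage is summed freely. For a given state, the condition counted by $\gamma_3$ involves three linear forms, so the sum vanishes by (F2). ∎

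## 6. Two-vertex voltage graphs

In the next two sections, identities between counts are in $\mathbb F_p$.

Fix the transitions at all vertices except $v$. This divides the edges into *excursions* from $v$ to $v$ and circuits avoiding $v$. Completing the state amounts to choosing a permutation of the excursions.

For a graph of total voltage $S$, let $f(s)$ be the polynomial of degree at most $p-1$ that equals the indicator of $s\notin\{0,S\}$. Write $s_I$ for the voltage of a set $I$ of excursions.

**Lemma 6.** If a voltage graph has a vertex $v$ of in- and out-degree $p+1$, then $\gamma_1=\gamma_2=0$.

*Proof.* Fix the transitions away from $v$. Joining all excursions into one circuit can be done in $p!$ ways, all with the same voltage. Joining them into two circuits of nonzero voltage can be done in
$$\tfrac12\sum_{0<|I|\le p}(|I|-1)!\,(p-|I|)!\,f(s_I)=\tfrac12\sum_I(-1)^{|I|}f(s_I)$$
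ways. This is zero by (F1). ∎

Now let $Y$ have $k$ loops at each of two vertices and $l=p-k$ edges in each direction between them, where $0<k<p$. Let $S$ be its total voltage and $S_0$ the total voltage of its loops. By BEST, $c_1(Y)=l$ and
$$\gamma_1(Y)=l\cdot\mathbf 1[S\ne0].$$
The same formula gives the correct value $0$ when $k\in\{0,p\}$. Put
$$w(u,i)=\frac{(i-1)!\,(u-i-1)!}{(u-1)!}.$$

**Lemma 7.** Let $\mathcal E$ be the set of edges of $Y$ leaving a vertex $v$, or the set of edges entering $v$.

(a) Let $Y_e$ be $Y$ with $h\neq0$ added to the voltage of $e$. Then $\sum_{e\in\mathcal E}\gamma_2(Y_e)=-\gamma_1(Y)$.

(b) Adding $t$ to all voltages in $\mathcal E$ changes $\gamma_2$ by $ktS^{p-2}$.

(c) Let $U$ be a block of $Y$ and $\varnothing\ne I\subsetneq U$. The number of states with an ordered pair of circuits, the first meeting $U$ exactly in $I$, is $l\,w(|U|,|I|)$.

*Proof.* (a) Add a loop of voltage $h$ at $v$ and apply Lemma 6. The new loop either forms its own circuit or can be merged with the adjacent edge of $\mathcal E$.

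(b) Only states in which both circuits meet $v$ are affected. There are $c_1(Y)/(p-1)!=k$ ways to divide $Y$ into $p$ excursions. Put $g(s,d)=(f(s+td)-f(s))/d$, a polynomial of degree at most $p-2$. For each division, writing $d=|I|$, the change is
$$\tfrac12\sum_{I:\,0<d<p}d!\,(p-1-d)!\,g(s_I,d)=\tfrac12\big(g(0,0)-g(S,0)\big),$$
by Wilson's theorem and (F1). This equals $\frac t2(f'(0)-f'(S))$, which is zero if $S=0$. Otherwise $f=s^{p-1}+(s-S)^{p-1}-1$, and the value is $t/S$.

(c) Use excursions from the common tail of the edges of $U$. These edges begin distinct excursions. The number of suitable permutations of the $p$ excursions is $(p-1)!\,w(|U|,|I|)$. Multiply by $c_1(Y)/(p-1)!$. ∎

By (b), the function
$$\tilde\gamma_2(Y)=\gamma_2(Y)-S_0S^{p-2}$$
is $P$-invariant. It is also invariant under multiplying all voltages by a nonzero constant, reversing all edges, and exchanging the two vertices.

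## 7. The middle matrices

Let $L$ be a middle circulant. Call a block *full* if it equals $N$, the multiset containing each voltage once. If $L$ has $q$ full blocks, then $K_L$ consists of the elements that translate only full blocks, and $|K_L|=p^{\max(q,1)}$.

A *split* of $L$ is an edge subset $Y$ with $k,p-k,p-k,k$ edges in $A,B,C,D$, where $0<k<p$. The group $K_L/\Delta$ acts freely on splits. Define
$$m(L)=\sum_{Y\bmod K_L}\tilde\gamma_2(Y)\gamma_1(\bar Y).$$

For any middle $L$ and any free line $\Lambda\le K_L$, define $m_\Lambda(L)$ by scaling $\Lambda$ to $\Delta$ and applying $m$. Put
$$\delta(L)=\mu(L)+\tfrac43\sum_{\Lambda\le K_L}m_\Lambda(L).$$
This is invariant under $P$, scalings, transposition and exchange of the two vertices.

**Proposition 8.** The sum of $F_L\delta(L)$ over the orbits of middle matrices $L\ne J$ is zero.

*Proof.* It suffices to study $\delta$ on circulants.

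**Step 1: $\delta=0$ when $q\le1$.** By Lemma 2, we need
$$\sum_Y k\,S_0\,S^{p-2}\,\mathbf 1[S(\bar Y)\ne0]=0,$$
where the sum is over splits. The last two factors together are a function of $S$. So the summand has degree at most $p+1$ in the $4p$ edge indicators.

Among subsets with $k=|Y\cap A|\not\equiv0$, the splits are defined by three linear congruences. Their indicator has degree $3(p-1)$. The total degree is at most $4p-2$, and splits have even size. So (F1) applies.

**Step 2: a relation within a band.** Let $q\in\{2,3\}$, $K=K_L$ and $h\ne0$. Choose a row band $r$; column bands are treated in the same way. Apply (2) to $x^L$ with the substitution
$$x_{(r,i),j}\mapsto x_{(r,i),j}+y_i\,x_{(r,i-h),j},$$
which has determinant $1+\prod y_i$. The coefficient of $\prod y_i$ gives
$$\sum_\varepsilon\lambda(L_\varepsilon)=2p\,\lambda(L).$$
Here $\varepsilon$ selects one edge in each row of the band, and $L_\varepsilon$ is the result of moving those edges.

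The group $K$ acts on the selections. Call $\varepsilon$ *good* if its stabilizer equals $K_{L_\varepsilon}$ and contains a free line. Divide by $p^2|K|$. By Lemma 3 and the divisibility defining $\mu$, only good orbits survive modulo $p$. So $\sum\mu(L_\varepsilon)=0$, summed over good orbits. We claim that also
$$\sum_{\text{good orbits}}\delta(L_\varepsilon)=0.\tag{4}$$

Treat each free line $\Lambda\le K$ separately, and scale it to $\Delta$. The selections fixed by $\Delta$ are the edges $e$ leaving $r$ in the voltage graph. The corresponding sum of $m(L_e)$ equals the sum of $\tilde\gamma_2(Y_e)\gamma_1(\bar Y_e)$ over $K$-orbits of pairs $(e,Y)$. Indeed, an edge that is not good contributes a multiple of $p$.

Sum over $e$ first. Edges in $\bar Y$ give $p$ equal terms. By Lemma 7(a), edges in $Y$ give
$$\big(-\gamma_1(Y)-kh(S+h)^{p-2}\big)\gamma_1(\bar Y),$$
which depends only on $k$ and $S$.

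Let $T$ be the group of all translations of the full blocks. It contains $K/\Delta$ with index $p$. On the $p$ orbits of $K$ within one $T$-orbit, $S$ takes each value once. For fixed $k$, all $T$-orbits therefore contribute equally. Their number is $\binom pk^4/p^q\equiv0$. This proves (4).

A good selection lies in a single block. If that block $U$ is not full, the selection is an edge $e\in U$ with $U_e\ne N$. If the block is full, then $L_\varepsilon$ has, after scaling, one fewer full block.

**Step 3: a relation between bands.** Let $L'=(A',N,C',N)$ with $|A'|=p+1$ and $|C'|=p-1$. For an edge $e$ leaving vertex 1, let $L'_e$ be obtained by moving its tail to vertex 2. We claim that
$$\sum_{e\in A'}\delta(L'_e)=0,\tag{5}$$
where terms with more than two full blocks are omitted.

Apply (2) with $x_{(1,i),j}\mapsto x_{(1,i),j}+y_ix_{(2,i),j}$, which has determinant 1. Argue as in Step 2 with $K=K_{L'}$, of order $p^2$. Scaling the second column band fixes $L'$ and permutes the $p-1$ free lines of $K$ transitively. We obtain
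$$\sum_{e\in A'}\mu(L'_e)+(p-1)\mu(L'_{e_0})=0,$$
where $e_0\in B$ has voltage 0. By Lemma 2, (5) is equivalent to
$$\sum_{e\in A'}m(L'_e)+\sum_Y\omega(e_0,Y)=0.\tag{6}$$
Here $Y$ is any edge subset of $L'$. The value $\omega(e,Y)$ is $\gamma_2(Y)\gamma_1(\bar Y)$, computed after moving $e$, if both parts are then $p$-regular. Otherwise it is zero.

For each $Y$ we have $\sum_e\omega(e,Y)=0$. Indeed, only edges $e$ in the part with out-degrees $(p+1,p-1)$ contribute. Summing over them amounts to adding to that part an edge $2\to1$ of voltage zero, whose successor is $e$. Then Lemma 6 applies.

Sum this identity over the family $\mathcal Y$ of sets $Y$ for which $Y\cap B$ is a nonempty proper subset of $B$ with sum zero. We show that the result is (6).

*Terms with $e\in A'$.* The family $\mathcal Y$ contains one split of $L'_e$ from each $K$-orbit. With $\tilde\gamma_2$ in place of $\gamma_2$, the sum would be $m(L'_e)$, or zero for an omitted term.

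This replacement does not change the sum. In the correction term, $S_0=S-S(Y\cap C)$. Summing over the translates of $Y\cap D$ makes $S$ run through $\mathbb F_p$. The result is independent of $Y\cap A$, for which there are $\binom pk\equiv0$ choices.

*Terms with $e\in B$.* Put $k=|Y\cap A'|$, so that $1\le k\le p$. If $k=1$, then $\bar Y$ is disconnected after the move, and $\omega=0$. If $k=p$, then $Y$ consists of loops after the move, and $\omega$ is translation invariant. In that case $\omega=0$ unless $e\in Y$, because $N$ has sum zero.

On the remaining pairs $(e,Y)$, each of the conditions $Y\in\mathcal Y$ and $e=e_0$ selects one representative from each $K$-orbit. The two representatives differ by a translation $t$ that depends only on $e$ and $Y\cap B$.

For $2\le k\le p-1$, Lemma 7(b) shows that this translation changes $\omega$ by $ktS^{p-2}\gamma_1(\bar Y)$. Sum over the translates of $Y\cap D$, which has size $k$ or $k-1$ before the move. The result is independent of $Y\cap A'$, for which there are $\binom{p+1}k\equiv0$ choices. This proves (6), and hence (5).

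**Step 4: solving the relations.** Let $g$ be a function on multisets of $p$ voltages satisfying
$$\sum_{e\in U}g(U_e)=0\qquad\text{for all }U\text{ and all }h\ne0.\tag{7}$$
Then $g(U)$ depends only on the sum of $U$.

To prove this, note that functions of the sum satisfy (7). So we may assume that $g$ vanishes on multisets with at least $p-1$ zeros. Suppose $U$ has $j\le p-2$ zeros and contains $h\ne0$. Apply (7) to $U$ with that $h$ replaced by 0. This expresses $(j+1)g(U)$ through multisets with more zeros. Downward induction gives $g=0$.

Let $q=2$, with non-full blocks $U$ and $V$. Write $\delta(U,V)$ for the value of $\delta$, and extend this function by zero when $U$ or $V$ equals $N$. Apply (4) to a band containing $U$ and a full block. By Step 1, this gives (7) in the variable $U\neq N$. For $U=N$, (7) holds because its $p$ terms are $P$-equivalent. The same applies to $V$. Hence
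$$\delta(U,V)=\beta(S(U),S(V)),\qquad \beta(0,\cdot)=\beta(\cdot,0)=0 .$$

Suppose $(U,V)=(A,C)$, and put $\beta_s(x)=\beta(x,s-x)$. In (5), let $A'$ consist of $-x,-y,x+y$ and $p-2$ zeros, and let $S(C')=s$. This gives
$$\beta_s(x)+\beta_s(y)+\beta_s(-x-y)=0,$$
so $\beta_s$ is linear. If $s\ne0$, it vanishes because $\beta_s(s)=0$. If $s=0$, it vanishes because scaling by $-1$ shows that it is even. By symmetry, $\delta=0$ whenever $q=2$ and the non-full blocks share a band.

Now let $q=3$. Apply (4) to a band through the non-full block $U$. We again obtain (7), after extending by zero at $N$. So $\delta$ depends only on $S(U)$ and vanishes when $S(U)=0$.

In all remaining cases, then, $\delta$ depends only on the sums of the non-full blocks, and it vanishes if one of these sums is zero. The $P$-orbits correspond to independent translation classes of those blocks. The translation classes with a given nonzero sum have total $F$-weight
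$$\frac1p\cdot\frac{p^{p-1}}{p!}\equiv0 .$$
This proves the proposition. ∎

Let $M=\sum F_L\,m(L)$, summed over all orbits of middle circulants, including $J$. There are $(p-1)^3\equiv-1$ free lines. So Lemma 5 and Proposition 8 give
$$\lambda(J)/p^6\equiv\tfrac43\big(Z-M+m(J)\big)\pmod p.\tag{8}$$

## 8. Evaluation

Every orbit of pairs $(L,Y)$ has exactly one representative in which $Y\cap A$, $Y\cap B$ and $Y\cap D$ have sum zero. For it, $\tilde\gamma_2=\gamma_2$. Put
$$n_k=\binom pk\Big/p\equiv\frac{(-1)^{k-1}}k,\qquad l=p-k .$$

**Lemma 9.** $M\equiv Z\pmod p$.

*Proof.* We have $\theta_p=\nu^p/p!+\sum_sz_s^p/p$. So a block with a chosen $k$-subset or $l$-subset contributes two kinds of terms:

- all assignments of voltages to $p$ labelled edges, with weight $1/(k!\,l!)$;
- the constant assignments, with weight $n_k$.

A term of the first kind has at least $p-1>3$ free voltages after normalization. It vanishes by (F2), since only three circuit voltages matter.

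What remains has voltage 0 on $A,B,D$ and a constant voltage $c\ne0$ on $C$. Then $\gamma_1(\bar Y)\equiv k$. A circuit of $Y$ has nonzero voltage exactly when it meets $C$. So Lemma 7(c) gives
$$\gamma_2(Y)\equiv\frac l2\sum_{i=1}^{l-1}\binom li w(l,i)=lH_{l-1}.$$
Therefore $M\equiv\sum_kn_k^4(p-1)klH_{l-1}\equiv Z$. ∎

For a function $g$ on $\mathbb F_p^3$, define
$$\langle g\rangle=\sum_{(I_1,I_2,I_3)}g(s_1,s_2,s_3)\prod_{j=1}^3(|I_j|-1)! .$$
The sum is over ordered partitions of $\mathbb F_p$ into three nonempty sets, and $s_j$ is the sum of $I_j$. Note that $s_1+s_2+s_3=0$. Let $W$ be the value of $\langle g\rangle$ for the indicator of $(1,-1,0)$.

**Lemma 10.** $m(J)\equiv Z-4W\pmod p$.

*Proof.* A normalized split of $J$ is given by four zero-sum subsets of sizes $k,l,l,k$, together with a translation $c$ of the subset in $C$. Only $c\neq0$ contributes. There are $n_k^4$ choices of the subsets. This number is prime to $p$, so we can average over them modulo $p$.

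Choose a zero-sum $u$-set uniformly, and then an $i$-subset of it uniformly. Let $\pi(u,i)$ be the probability that the subset has sum 1. By scaling, every nonzero sum has this probability. So modulo $p$, the distribution of the sum is the point mass at 0 plus the constant function $\pi(u,i)$. Under convolution these constants add, since the convolution of two constant functions is zero.

Put $\sigma_u=\sum_{i=1}^{u-1}\binom ui w(u,i)\pi(u,i)$. In the average of $\gamma_2(Y)$, the point masses give $lH_{l-1}$, as in Lemma 9. There are $p-2$ allowed voltages for the first circuit. By Lemma 7(c), the constants therefore give $\frac{p-2}2\,l\,(2\sigma_k+2\sigma_l)$. Hence
$$m(J)\equiv\sum_k\frac{H_{l-1}-2\sigma_k-2\sigma_l}{k^2}\equiv Z-4\sum_k\frac{\sigma_k}{k^2}.$$

Finally, $n_k\sigma_k$ is the sum of $w(k,|I_1|)$ over disjoint sets $I_1,I_2$ of total size $k$ with sums $1,-1$. Since $(p-k-1)!\equiv(-1)^{k-1}/k!$, we get $\sum_k\sigma_k/k^2\equiv W$. ∎

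**Lemma 11.** $W\equiv\frac32Z\pmod p$.

*Proof.* On the plane $s_1+s_2+s_3=0$,
$$\mathbf 1[s_3=0\ne s_1]=s_1^{p-1}s_2^{p-2}s_3+s_1s_2^{p-2}+s_1^{p-1}+s_2^{p-1}-s_3^{p-1}.$$
By scaling, the bracket of the left side is $-W$. By symmetry, $\langle s_1s_2^{p-2}\rangle=-\frac12\langle s_1^{p-1}\rangle$. Translation equidistributes $s_1$, so
$$\langle s_1^{p-1}\rangle\equiv\frac{p-1}p\sum_{\substack{i+j+k=p\\ i,j,k\ge1}}\frac{p!}{ijk}\equiv\sum_{m=2}^{p-1}\frac{2H_{m-1}}{m(p-m)}\equiv-2Z .$$
Thus $W\equiv Z-V$, where $V=\langle s_1^{p-1}s_2^{p-2}s_3\rangle$. It remains to show that $V\equiv-Z/2$.

Lift $\mathbb F_p$ to 0 and the $(p-1)$-st roots of unity in $\mathbb Z_p$. Place each element independently in $I_j$ with probability $u_j$, where $u_1+u_2+u_3=1$. Let $\Psi(u)$ be the expectation of the lifted product $s_1^{p-1}s_2^{p-2}s_3$.

For polynomials divisible by $u_1u_2u_3$, let $\int$ denote integration over the simplex against $du_1du_2/(u_1u_2u_3)$, extended $\mathbb Q_p$-linearly. Dirichlet's integral gives $V\equiv(p-1)!\int\Psi$.

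Write $u_j=e^{\xi_j}/\sum_i e^{\xi_i}$. Regard the product as having $2p-2$ factors, of types 1, 2 and 3. For a nonempty set $T$ of factors, let $\kappa_T$ be the corresponding partial derivative of $\log\sum_i e^{\xi_i}$. It is an integer polynomial in $u$, divisible by $u_j$ whenever $T$ contains a factor of type $j$.

The positive power sums of the lifted elements equal $p-1$ in degrees divisible by $p-1$, and vanish otherwise. The moment–cumulant formula therefore gives
$$\Psi=(p-1)\kappa_{\rm all}+(p-1)^2\sum_T\kappa_T\kappa_{T^c}.$$
Here $T$ runs over the $\binom{2p-3}{p-1}$ sets of $p-1$ factors that avoid the factor of type 3.

With $\xi_3=0$, the measure is $d\xi_1d\xi_2$, and multiples of $u_1u_2u_3$ decay exponentially. Integration by parts in $\xi_1,\xi_2$ shows that $\int\kappa_{\rm all}=0$. It also shows that all the integrals $\int\kappa_T\kappa_{T^c}$ have a common value $\mathcal I$.

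Define $q_1(u)=u$ and $q_{j+1}=u(1-u)q_j'$, and put $q=q_{p-2}$. Then $q(1-u)=-q(u)$. Take $T$ to be the factors of type 1. Then $\kappa_T=q_{p-1}(u_1)$ and $\kappa_{T^c}=-u_2u_3q'(u_2)$. Hence
$$\mathcal I=\int_0^1(1-u)\,q'q\,du=\frac12\int_0^1q^2\,du .$$

The coefficient of $u^m$ in $q$, for $1\le m\le p-2$, is
$$\frac1m\sum_{i=1}^m(-1)^{i-1}\binom mi i^{p-2}\equiv\frac{H_m}m .$$
In $\int_0^1q^2\,du$, only the term $u^{p-1}$ produces a denominator divisible by $p$. Using $H_{p-1-m}\equiv H_m$, summation by parts, and $\sum_m m^{-3}\equiv0$, we get
$$2p\,\mathcal I\equiv-\sum_{m=1}^{p-2}\frac{H_m^2}{m(m+1)}\equiv-\sum_{m=1}^{p-1}\frac{H_m^2-H_{m-1}^2}{m}\equiv-2Z .$$
Since $\binom{2p-3}{p-1}\equiv-p/2\pmod{p^2}$, it follows that $\int\Psi\equiv Z/2$. So $V\equiv-Z/2$. ∎

**Proof of Theorem A.** Lemmas 9–11 give $M\equiv Z$ and $m(J)\equiv-5Z$. By (8),
$$\lambda(J)\equiv-\tfrac{20}3\,p^6B_{p-3}\pmod{p^7}.$$
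Since $\binom{2p}2$ is odd, (1) completes the proof. ∎
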